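\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{\bf Lemma}
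\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}
\title{On the inverse spectral problem for Helson matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, up to unitary equivalence, all bounded self-adjoint Helson matrices
$\{g(nm)\}_{n,m\geq1}$. A self-adjoint operator has a matrix of this form if and only if
it is not invertible, its kernel is trivial or infinite-dimensional, and, when it is
non-zero and semi-definite, its norm is not a multiple eigenvalue of its modulus.
If the indices are restricted to $n,m\geq2$, as in the multiplicative Hilbert matrix,
the last condition disappears. This is the multiplicative counterpart of the
Megretskii--Peller--Treil theorem. In contrast with Hankel matrices, Helson matrices obey
no symmetry between their positive and negative spectra.
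\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

A sequence $h(0),h(1),\dots$ generates the \emph{Hankel matrix} $\{h(n+m)\}_{n,m=0}^\infty$.
The inverse spectral problem asks which operators are unitarily equivalent to such a matrix.
For moduli of Hankel matrices, this question was raised by Khrushchev and Peller and
answered by Treil \cite{Treil}. For self-adjoint operators the answer is the following theorem
of Megretskii, Peller and Treil \cite{MPT}. Here and below, $A$ is a bounded
self-adjoint operator on a separable infinite-dimensional Hilbert space.

\begin{theoremA}
The operator $A$ is unitarily equivalent to a Hankel matrix if and only if
\begin{enumerate}[\rm (i)]
\item $\Ker A$ is either trivial or infinite-dimensional,
\item $A$ is not invertible,
\end{enumerate}
and the multiplicity function $\nu$ of $A$ satisfies $\abs{\nu(t)-\nu(-t)}\leq2$
almost everywhere with respect to the absolutely continuous (a.c.) part of the spectral measure,
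and $\abs{\nu(t)-\nu(-t)}\leq1$ almost everywhere with respect to the singular part.
\end{theoremA}

The symmetry condition is a strong one. For example, it forces the a.c. spectrum of a non-negative Hankel
matrix to have multiplicity at most two, and its non-zero singular spectrum to be simple.

Our subject is the same problem for \emph{Helson matrices}, or multiplicative Hankel matrices,
$$
M(g)=\{g(nm)\}_{n,m=1}^\infty\quad\text{on }\ell^2(\bbN).
$$
They represent the Hankel forms on the Hardy space of Dirichlet series \cite{Helson}.
We also consider the matrices $M_2(g)=\{g(nm)\}_{n,m=2}^\infty$.
The best known of these is the \emph{multiplicative Hilbert matrix}, for which
$g(n)=(\sqrt n\log n)^{-1}$. Brevig, Perfekt, Seip, Siskakis and Vukoti\'c \cite{BPSSV}
found that its spectrum is $[0,\pi]$ and contains no eigenvalues. Perfekt and Pushnitski \cite{PP}
then proved that this spectrum is purely a.c. and simple, so that the multiplicative and the classical
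Hilbert matrices are unitarily equivalent.

This raises the question of how far the spectral analogy between the two classes extends.
The following theorems settle it for bounded self-adjoint matrices.

\begin{theorem}\label{thm.a1}
The operator $A$ is unitarily equivalent to a Helson matrix $M(g)$ if and only if
\begin{enumerate}[\rm (i)]
\item $\Ker A$ is either trivial or infinite-dimensional;
\item $A$ is not invertible;
\item if $A\not=0$ and either $A\geq0$ or $A\leq0$, then $\dim\Ker(\abs{A}-\norm{A}I)\leq1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.a2}
The operator $A$ is unitarily equivalent to a matrix $M_2(g)$ if and only if it satisfies
{\rm (i)} and {\rm (ii)}.
\end{theorem}

Thus the symmetry condition of Theorem~A survives only for semi-definite $M(g)$, and only at
one point of the spectrum. A non-negative Helson matrix with trivial kernel can have
any prescribed continuous spectral measure with any prescribed multiplicity function.
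An orthogonal projection of rank two is not unitarily equivalent to any $M(g)$, but the obstruction
is removed by adjoining a single negative eigenvalue, however small.
We also obtain the analogue of Treil's theorem.

\begin{corollary}\label{cor.a3}
An operator $A\geq0$ is unitarily equivalent to the modulus of a (not necessarily self-adjoint)
Helson matrix if and only if it satisfies {\rm (i)} and {\rm (ii)}.
\end{corollary}

Analogues for Helson matrices of the theorems of Hamburger, Widom and Kronecker are given in \cite{PP2}.
The spectral results known to us concern the direct problem, for sequences
$g(n)=\int n^{-s}d\mu(s)$ and their perturbations. Besides \cite{BPSSV,PP}, these include the
eigenvalue asymptotics of \cite{MP} and the scattering theory of \cite{CSS}; see \cite{MLZ}
for unbounded forms. For the inverse problem, one can take $g$ supported on the powers of one prime
and apply Theorem~A, but this produces only operators which satisfy the symmetry condition
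and have an infinite-dimensional kernel. Our proof does not use Theorem~A.

The argument has two main new ingredients:
\begin{itemize}
\item a way of inserting an arbitrary piece of continuous spectrum into a Helson matrix,
with exact control of the unitary equivalence class;
\item a way of using the spectrum near zero to remove the kernel.
\end{itemize}
The construction involves infinitely many primes. We do not know the answer for
Hankel matrices in $d$ variables with $2\leq d<\infty$.

\section{The strategy of the proof}\label{sec.b}

\subsection{Reduction to Gram matrices}

By the spectral theorem, a self-adjoint operator is the complexification of a self-adjoint operator
on a real Hilbert space. We therefore work with real spaces, except in Lemma~\ref{lma.c1}.
To treat both theorems at once, we fix
$$
\omega=0\ \text{ for Theorem~\ref{thm.a1}},\qquad \omega=1\ \text{ for Theorem~\ref{thm.a2}},
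$$
and write $\ell^2_\omega=\ell^2(\{n\in\bbN:n>\omega\})$.

Let $p_1<p_2<\cdots$ be the primes. For a real sequence $t=(t_1,t_2,\dots)$, let $\chi_t$
be the completely multiplicative function on $\bbN$ with $\chi_t(p_k)=t_k$.
If $s$ and $t$ belong to $\Omega=\ell^2\cap(-1,1)^\infty$, then Euler's product gives
\begin{equation}
\omega+(\chi_s,\chi_t)_{\ell^2_\omega}=\prod_{k=1}^\infty(1-s_kt_k)^{-1}.
\label{b1}
\end{equation}
For a finite or countable set $X$, we denote by $\{e_x\}$ the standard basis of $\ell^2(X)$.
Operators on $\ell^2(X)$ are identified with their matrices, and a function $J:X\to\{\pm1\}$
with the corresponding diagonal operator.

\begin{lemma}\label{lma.b1}
Let $J:X\to\{\pm1\}$, and let $N$, $U$ be bounded operators on $\ell^2(X)$ such that
$N\geq0$, $\Ker N=\{0\}$, $NJ=JN$ and $UJU^*=J$. Suppose that for some $u:X\to(0,\infty)$ and
$\xi:X\to\Omega$,
\begin{equation}
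\omega+\frac{(U^*NU)(x,v)}{u(x)u(v)}=\prod_{k=1}^\infty\bigl(1-\xi_k(x)\xi_k(v)\bigr)^{-1},
\quad x,v\in X.
\label{b2}
\end{equation}
Then there is a bounded real matrix $M=\{g(nm)\}_{n,m>\omega}$ such that
$(\Ker M)^\perp$ is the closed span of $\{\chi_{\xi(x)}\}_{x\in X}$ in $\ell^2_\omega$, and
$M|_{(\Ker M)^\perp}$ is unitarily equivalent to $JN$.
\end{lemma}

\begin{proof}
Since $UJU^*=J$, the operator $U$ is surjective, and so the vectors $N^{1/2}Ue_x$ span a dense
subspace. By \eqref{b1} and \eqref{b2}, they have the same Gram matrix as the vectors
$u(x)\chi_{\xi(x)}$. Hence there is an isometry $W:\ell^2(X)\to\ell^2_\omega$ such that
$T=WN^{1/2}U$ satisfies $Te_x=u(x)\chi_{\xi(x)}$. Put $M=TJT^*=W(JN)W^*$.
The $(n,m)$ entry of $M$ is
$$
\sum_{x\in X}J(x)u(x)^2\chi_{\xi(x)}(n)\chi_{\xi(x)}(m),
$$
which depends only on $nm$. Finally, $(\Ker M)^\perp=\Ran W$.
\end{proof}

\subsection{Some heuristics}

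Given $A$, we want to solve \eqref{b2} with $JN$ equivalent to the non-zero part of $A$.
Call the left side of \eqref{b2} $K(x,v)$. If $n$ of the functions $\xi_k$ are equal to $f/\sqrt n$,
they contribute approximately $e^{f(x)f(v)}$ to the product. One therefore expects \eqref{b2} to be solvable
for $\xi$ whenever the matrix $\{\log K(x,v)\}$ is positive definite with some room to spare.
This is an open condition, and so $X$ can be built in steps, each of which disturbs the previous ones very little.

An eigenvalue is added by adjoining one point to $X$ and coupling it to the old points by a small
rotation. If the eigenvalue is close to zero, finitely many coordinates of the new point of $\Omega$ can be
prescribed. In this way we shall make the system $\{\chi_{\xi(x)}\}$ complete when $\Ker A=\{0\}$.

Continuous spectrum is harder, as infinitely many points must be adjoined at once.
We first write the new piece as a Jacobi matrix on a union of trees. Most entries of this matrix are zero,
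so their logarithms are undefined. Two small rotations then fill in the zeros with a positive
background, chosen so that the matrix of logarithms becomes positive definite.

Several of the tools have a history. The passage to Gram matrices goes back to Widom \cite{Widom}
and was applied to Helson matrices in \cite{PP,PP2}. Positivity of $\log K$ belongs to the theory of
infinitely divisible kernels \cite{Horn}. Coupling through a Perron vector is familiar from the
inverse eigenvalue problem for finite non-negative matrices \cite{Fiedler,Soules}, and infinite matrices
with a prescribed graph and a prescribed spectrum (as a set) are constructed in \cite{HK}.
Our tree basis combines Lanczos tridiagonalisation with the cutting of the spectrum used in the
Weyl--von Neumann theorem. One of the two rotations is found by solving a commutator equation,
as in Friedrichs' method \cite{Friedrichs}.

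\subsection{Configurations}

We now define the objects on which the induction is performed.
Matrices indexed by $X$, bounded or not, will also be called \emph{kernels} on $X$.
We write $(f\otimes h)(x,v)=f(x)h(v)$, and $\odot$ stands for the entrywise product.
The expressions $1/K$, $\log K$ and $e^K$ are entrywise as well, whereas $\exp$ is reserved for the
operator exponential. For a symmetric kernel $L$ and a finitely supported $a$, put
$L[a]=\sum L(x,v)a(x)a(v)$, and write $L_1\preceq L_2$ if $L_1[a]\leq L_2[a]$ for all such $a$.
If $L\succeq0$, then $\calH(L)$ is the Hilbert space with the reproducing kernel $L$.

The Sobolev space $W^{2,2}(\bbR)$, suitably normed, has the reproducing kernel
$$
\Gamma_0(s,t)=(1+\abs{s-t})e^{-\abs{s-t}}.
$$
A \emph{labelled set} $X$ is a finite disjoint union of \emph{components}. Each component is either a single point, or a
countable set $Y$ equipped with a bounded family of real \emph{labels} $\{\lambda_i\}_{i\in Y}$.
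Define the kernel $\Gamma$ on $X$ as the direct sum of the number $1$ for each one-point component and of
$$
\Gamma_Y=\{\Gamma_0(\lambda_i,\lambda_j)\}_{i,j\in Y}+I
$$
for each of the other components; $I$ is the identity matrix. Let $\calA=\calH(\Gamma)$.
On $Y$, the elements of $\calA$ are the functions $F(\lambda_i)+h(i)$ with $F\in W^{2,2}(\bbR)$ and
$h\in\ell^2(Y)$. Let $\calB$ be the Banach space of kernels $B$ with the finite norm
$$
\norm{B}_\calB=\sup\Bigl\{\sum B(x,v)a(x)b(v):\ \Gamma[a]\leq1,\ \Gamma[b]\leq1\Bigr\}.
$$

\begin{definition}\label{def.b2}
A \emph{configuration} consists of a labelled set $X$, a strictly positive $u\in\ell^2(X)$,
a function $J:X\to\{\pm1\}$ which is constant on each component, bounded operators $N$, $U$ on $\ell^2(X)$,
and a finite list $\xi_1,\dots,\xi_d\in\calA$ with $\sup\abs{\xi_k}<1$. With the notation
$$
\calE=u\calA,\qquad G=U^*NU,\qquad K(x,v)=\omega+\frac{G(x,v)}{u(x)u(v)},
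$$
we require the following.
\begin{enumerate}
\item[(C1)] $N\geq0$, $NJ=JN$, $U$ is invertible, $UJU^*=J$, and each of $N$, $U$ maps $\calE$
bijectively onto itself.
\item[(C2)] All entries of $K$ are strictly positive, and $1/K\in\calB$.
\item[(C3)] The kernel
\begin{equation}
L=\log K+\sum_{k=1}^d\log(1-\xi_k\otimes\xi_k)
\label{b3}
\end{equation}
satisfies $L\succeq\eps\Gamma$ for some $\eps>0$, and $\calA$ is dense in $\calH(L)$.
\end{enumerate}
\end{definition}

We give $\calE$ the norm $\norm{uf}_\calE=\norm{f}_\calA$. Adjoints of operators on $\ell^2(X)$, and
inner products without a subscript, always refer to $\ell^2(X)$.
Since $U^*=JU^{-1}J$, the closed graph theorem shows that $N$, $U$, $U^*$ and $G$ are bounded and
boundedly invertible on $\calE$. The kernel $L$ measures the failure of \eqref{b2}, and it will tend to zero in the end.

A second configuration, all of whose objects carry primes, is an \emph{$\eta$-extension} of the first
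if $X$ is a union of components of $X'$, $d'\geq d$, the functions $u'$, $J'$, $\xi_1',\dots,\xi_d'$ extend
$u$, $J$, $\xi_1,\dots,\xi_d$, and
$$
\norm{U'-U\oplus I}<\eta,\qquad \sup_{X\times X}\abs{K'-K}<\eta.
$$

\subsection{Adding primes and eigenvalues}

In the next three theorems, a configuration and a number $\eta>0$ are given.

\begin{theorem}\label{thm.b3}
Let $x\in X$. By appending finitely many functions to the list $\xi_1,\dots,\xi_d$, and changing nothing else,
one can obtain a configuration with $L'\preceq L$ and $L'(x,x)<\eta$.
\end{theorem}

Let $\Lambda\in\bbR\setminus\{0\}$. We say that an extension \emph{adds the eigenvalue $\Lambda$ at $y$} if
$$
X'=X\cup\{y\},\quad d'=d,\quad J'(y)=\sign\Lambda,\quad N'=N\oplus\abs{\Lambda}.
$$

\begin{theorem}\label{thm.b4}
\begin{enumerate}[\rm (i)]
\item
Let $\Lambda\not=0$ and $R>0$. Suppose that there is $c\in\calE$ such that
\begin{equation}
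\inf_X\Bigl(\omega+\frac{(G-\Lambda J)c}{u}\Bigr)>0.
\label{b4}
\end{equation}
Then there is an $\eta$-extension which adds the eigenvalue $\Lambda$ at a point $y$ and satisfies,
for some $\eps'>0$,
$$
\bigl|u'(y)^2K'(y,y)-\abs{\Lambda}\bigr|<\eta,\qquad L'\succeq\eps'\Gamma'+R\,e_y\otimes e_y.
$$
\item
Let $\theta\in(-1,1)^d$ and $\kappa=\prod_{k\leq d}(1-\theta_k^2)^{-1}$.
For every $\Lambda\not=0$ sufficiently close to zero, there is an $\eta$-extension which adds the eigenvalue
$\Lambda$ at a point $y$ and satisfies
$$
\xi_k'(y)=\theta_k\quad(k\leq d),\qquad K'(y,y)\leq4\kappa.
$$
\end{enumerate}
\end{theorem}

\subsection{Adding continuous spectrum}

The central step replaces an eigenvalue, located at a point $z$, by an operator with continuous spectrum.
It needs an auxiliary point $y$ of the kind supplied by Theorem~\ref{thm.b4}(i).

\begin{theorem}\label{thm.b5}
Let $H$ be a self-adjoint operator with simple continuous spectrum, contained in a compact interval
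$\Delta\subset(0,\infty)$. Let $y\not=z$ be one-point components of $X$ such that $J(y)=J(z)$ and
$Ne_z=\Lambda e_z$ with $\Lambda\in\spec H$. Put $\tau=u(y)^2K(y,y)$, and suppose that for some $\eps,R>0$,
\begin{equation}
\max\Delta<(1-e^{-R})\tau,\qquad L\succeq\eps\Gamma+R\,e_y\otimes e_y.
\label{b5}
\end{equation}
Then there is an $\eta$-extension with one new component $Y$, on which $J'=J(z)$, such that
$N'$ is the orthogonal sum of $N|_{\ell^2(X\setminus\{z\})}$ and of an operator on $\ell^2(Y\cup\{z\})$
which is unitarily equivalent to $H$.
\end{theorem}

\subsection{The structure of the paper}

Section~\ref{sec.c} deals with the necessity of the conditions in Theorems~\ref{thm.a1} and \ref{thm.a2}.
Theorems~\ref{thm.b3}, \ref{thm.b4} and \ref{thm.b5} are proved in Sections~\ref{sec.d}, \ref{sec.e}
and \ref{sec.f}. The induction is carried out in Section~\ref{sec.g}.

\section{The necessary conditions}\label{sec.c}

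\begin{lemma}\label{lma.c1}
Let $M$ be a bounded matrix $M(g)$ or $M_2(g)$, with complex $g$.
Then $M$ is not invertible, and $\Ker M$ is trivial or infinite-dimensional.
\end{lemma}

\begin{proof}
The isometry $Se_n=e_{2n}$ satisfies $MS=S^*M$. Hence $\Ker M$ is invariant under $S$.
As $S$ has no eigenvalues, it has no non-zero invariant subspace of finite dimension.
Moreover, $MS^ke_2=(S^*)^kMe_2\to0$ as $k\to\infty$, while $\norm{S^ke_2}=1$.
\end{proof}

Condition (iii) is of Perron--Frobenius type. Its proof uses the following fact from
\cite[Sections 3 and 4]{PP2}: if $M(g)$ is bounded and non-negative, then there is a finite positive measure
$\mu$ on $(-1,1)^\infty$ such that $g(n)=\int\chi_t(n)\,d\mu(t)$ for all $n$.
We do not assume that $\mu$ is concentrated on $\Omega$.

\begin{lemma}\label{lma.c2}
If $M(g)\geq0$ is bounded and non-zero, then $\norm{M(g)}$ is not a multiple eigenvalue of $M(g)$.
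\end{lemma}

\begin{proof}
Define $\calN:\ell^2(\bbN)\to L^2(\mu)$ by $(\calN e_n)(t)=\chi_t(n)$. Then $\calN^*\calN=M(g)$,
and so it is enough to prove the claim for $T=\calN\calN^*$.

For $d\in\bbN$, put $r=1-1/d$ and let $D_d$ be the operator of multiplication by
$\chi_{(r,\dots,r,0,0,\dots)}$, where $r$ is repeated $d$ times. Then $D_d\to I$ strongly, and
$\calN D_d\calN^*$ is the integral operator with the bounded kernel
$$
\prod_{k\leq d}(1-rs_kt_k)^{-1}\geq e^{rS_d(s,t)},\qquad S_d(s,t)=\sum_{k\leq d}s_kt_k.
$$
For $d_1<d_2$ we have
$$
\norm{S_{d_2}-S_{d_1}}^2_{L^2(\mu\times\mu)}=\sum_{d_1<k,l\leq d_2}g(p_kp_l)^2.
$$
Since $g=M(g)e_1\in\ell^2$, a subsequence of $S_d$ converges almost everywhere to a finite function $S$.
By Fatou's lemma,
\begin{equation}
(Tf,h)_{L^2(\mu)}\geq\iint e^{S(s,t)}f(s)h(t)\,d\mu(s)\,d\mu(t)>0
\label{c1}
\end{equation}
for all non-zero $f,h\geq0$ in $L^2(\mu)$.

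Let $f=f_+-f_-$ be a real eigenfunction for the eigenvalue $\norm{T}$. Then
$$
4(Tf_+,f_-)_{L^2(\mu)}=(T\abs{f},\abs{f})_{L^2(\mu)}-(Tf,f)_{L^2(\mu)}\leq0,
$$
and so $f$ has constant sign by \eqref{c1}. By \eqref{c1} again, two such eigenfunctions cannot be orthogonal.
\end{proof}

\section{Adding primes: proof of Theorem~\ref{thm.b3}}\label{sec.d}

\subsection{Preliminaries}

We use Schur's product theorem and the following standard facts \cite{Aronszajn}.
The space $\calH(L_1+L_2)$ is the sum of $\calH(L_1)$ and $\calH(L_2)$, and both are contractively embedded in it.
One has $L_1\preceq C^2L_2$ if and only if $\calH(L_1)$ is embedded in $\calH(L_2)$ with norm at most $C$.
Also, $f\otimes f\preceq\norm{f}^2_{\calH(L)}L$ for $f\in\calH(L)$.

Since $\Gamma\succeq I$ and $\Gamma(x,x)\leq2$, the definitions and the Cauchy--Schwarz inequality give
\begin{gather}
\sup\abs{f}\leq\sqrt2\norm{f}_\calA,\qquad \norm{f}_\calA\leq\norm{f}_{\ell^2},\qquad
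\norm{f\otimes h}_\calB=\norm{f}_\calA\norm{h}_\calA,
\label{d1}
\\
\sup\abs{B}\leq2\norm{B}_\calB,\qquad \norm{B}_\calB\leq\norm{B}_{\ell^2\to\ell^2},\qquad
\norm{B}_\calB^2\leq\sum_{x\in X}\norm{B(x,\cdot)}_\calA^2.
\label{d2}
\end{gather}
If $B\in\calB$ is symmetric, then $\pm B\preceq\norm{B}_\calB\Gamma$.

\begin{lemma}\label{lma.d1}
There is an absolute constant $C_0$ such that, on every labelled set,
$$
\norm{fh}_\calA\leq C_0\norm{f}_\calA\norm{h}_\calA,\qquad
\norm{B_1\odot B_2}_\calB\leq C_0^2\norm{B_1}_\calB\norm{B_2}_\calB.
$$
If $f\in\calA$ and $\psi$ is smooth near the closure of the range of $f$, then $\psi(f)\in\calA$.
\end{lemma}

\begin{proof}
The Fourier transform of $\Gamma_0(\cdot,0)$ is a multiple of $(1+k^2)^{-2}$, and the convolution of this function
with itself is $O((1+k^2)^{-2})$. Therefore
\begin{equation}
\Gamma_0\odot\Gamma_0\preceq C\Gamma_0.
\label{d3}
\end{equation}
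As $\Gamma_Y\odot\Gamma_Y=\{\Gamma_0(\lambda_i,\lambda_j)^2\}+3I$, we get $\Gamma\odot\Gamma\preceq C_0^2\Gamma$.
Thus, with $\Gamma_x=\Gamma(\cdot,x)$, the map $\Gamma_x\mapsto\Gamma_x\otimes\Gamma_x$ extends to an operator $\Pi$
of norm at most $C_0$ from $\calA$ to the Hilbert tensor product $\calA\otimes\calA$.
The first estimate follows from $fh=\Pi^*(f\otimes h)$.
The elements of $\calB$ are exactly the kernels
\begin{equation}
B(x,v)=(T\Gamma_v,\Gamma_x)_\calA
\label{d4}
\end{equation}
with $T$ bounded on $\calA$, and $\norm{B}_\calB=\norm{T}$. The kernel $B_1\odot B_2$ corresponds to
$\Pi^*(T_1\otimes T_2)\Pi$, which gives the second estimate.

For the last claim, we may assume that $\psi$ is smooth and compactly supported on $\bbR$.
If $f(i)=F(\lambda_i)+h(i)$ on a component $Y$, then $\psi(f(i))=\psi(F(\lambda_i))+O(\abs{h(i)})$.
It remains to note that $\psi\circ F$ is locally in $W^{2,2}$ and that the labels are bounded.
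\end{proof}

The next lemma expresses the openness of (C2) and (C3). It is important that $\rho$ does not depend on the labelled set.

\begin{lemma}\label{lma.d2}
For all $C,\eps>0$ there is $\rho>0$ with the following property.
Fix a labelled set and a list $\xi_1,\dots,\xi_d$. Let $K^\circ$ be a symmetric kernel which satisfies {\rm (C2)} and {\rm (C3)},
with $\norm{1/K^\circ}_\calB\leq C$ and $L^\circ\succeq\eps\Gamma$. Then every symmetric kernel $K$ with
$\norm{K-K^\circ}_\calB\leq\rho$ satisfies {\rm (C2)} and {\rm (C3)}, and $\frac12L^\circ\preceq L\preceq2L^\circ$.
\end{lemma}

\begin{proof}
We have $K=K^\circ\odot(1+B)$, where $B=(K-K^\circ)\odot(1/K^\circ)$ and $\norm{B}_\calB\leq C_0^2C\rho$.
For small $\rho$, the entrywise power series for $\log(1+B)$ and $1/(1+B)-1$ converge in $\calB$,
and their sums have norms $O(\rho)$. This gives (C2). It also gives
$\pm(L-L^\circ)=\pm\log(1+B)\preceq\frac\eps2\Gamma\preceq\frac12L^\circ$.
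In particular, $\calH(L)=\calH(L^\circ)$ with equivalent norms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.b3}}

The evaluation at $x$ has norm $L(x,x)^{1/2}$ on $\calH(L)$. By the density in (C3), there is $f\in\calA$ with
$\norm{f}_{\calH(L)}<1$ and $f(x)^2>L(x,x)-\eta$. Append $n$ copies of $f/\sqrt n$ to the list, where $n$ is large. Then
$$
L'=L+n\log\Bigl(1-\frac{f\otimes f}{n}\Bigr)=L-f\otimes f-\sum_{k\geq2}\frac{f^k\otimes f^k}{kn^{k-1}}.
$$
Hence $L'\preceq L$ and $L'(x,x)<\eta$. By Lemma~\ref{lma.d1}, the last sum has norm $O(1/n)$ in $\calB$.
Since $\Gamma\preceq L/\eps$, it follows that
$$
L'\succeq\bigl(1-\norm{f}_{\calH(L)}^2-O(1/n)\bigr)L.
$$
So for large $n$ the kernels $L'$ and $L$ are comparable, and (C3) is preserved. \qed

\section{Adding an eigenvalue: proof of Theorem~\ref{thm.b4}}\label{sec.e}

\subsection{Preliminaries}

Let $\sigma=\sign\Lambda$, $X'=X\cup\{y\}$, $J'=J\oplus\sigma$ and $N'=N\oplus\abs{\Lambda}$.
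For $c\in\calE$ and $t>0$, set
$$
Z=c\otimes e_y-\sigma\,e_y\otimes Jc,\qquad U'=(U\oplus1)\exp(tZ),\qquad u'(y)=t.
$$
The operator $J'Z$ is antisymmetric, and so $U'J'U'^*=J'$. As $Z$ is bounded on $\calE'$, condition (C1) holds.
Clearly $U'\to U\oplus1$ as $t\to0$.

Expanding $G'=\exp(tZ^*)(G\oplus\abs{\Lambda})\exp(tZ)$ in powers of $t$, we find
$$
G'=(G\oplus\abs{\Lambda})+t(b\otimes e_y+e_y\otimes b)+O(t^2),\qquad b=(G-\Lambda J)c.
$$
The remainder is a linear combination, with coefficients $O(t^2)$, of the matrices $f_1\otimes f_2$ with
$f_1,f_2\in\{Gc,Jc,e_y\}$. Further, $Ze_y=c$ and $Z^2e_y=-\sigma(Jc,c)e_y$, which gives
$G'(y,y)=\abs{\Lambda}+t^2(b,c)+O(t^3)$. Since $Gc,Jc\in\calE$, we conclude that
\begin{equation}
K'=\begin{pmatrix}K&\omega+b/u\\ \omega+b/u&\ \omega+\abs{\Lambda}t^{-2}+(b,c)\end{pmatrix}+O(t)
\quad\text{in }\calB'.
\label{e1}
\end{equation}
For fixed $c$, this estimate is uniform over bounded sets of $\Lambda$.

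\subsection{Proof of part (i)}

Take $c$ as in \eqref{b4}, put $\xi_k'(y)=0$, and let $t\to0$. Let $K^\circ$ be the block matrix in \eqref{e1}
and $a=\omega+b/u$. By Lemma~\ref{lma.d1}, the functions $1/a$ and $\log a$ belong to $\calA$.
Thus $1/K^\circ$ stays bounded in $\calB'$, and
$$
L^\circ=\begin{pmatrix}L&\log a\\ \log a&\log K^\circ(y,y)\end{pmatrix}.
$$
Since $\log a\in\calH(L)$, there is a constant $C$ such that
$\pm(\log a\otimes e_y+e_y\otimes\log a)\preceq\frac12L\oplus C$. Therefore
$$
\tfrac12L\oplus(\log K^\circ(y,y)-C)\preceq L^\circ\preceq\tfrac32L\oplus(\log K^\circ(y,y)+C).
$$
Here $K^\circ(y,y)\to\infty$. So $L^\circ$ satisfies (C3) for all small $t$, with a lower bound independent of $t$.
By Lemma~\ref{lma.d2}, for small $t$ we obtain an $\eta$-extension with $L'\succeq\frac12L^\circ$,
and this implies the stated lower bound for $L'$. Finally, $t^2K'(y,y)\to\abs{\Lambda}$ by \eqref{e1}. \qed

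\subsection{Proof of part (ii)}

Put $\xi_k'(y)=\theta_k$ and
$$
a=\prod_{k\leq d}(1-\theta_k\xi_k)^{-1}\in\calA,\qquad c=G^{-1}\bigl(u(a-\omega)\bigr)\in\calE,\qquad q=(Gc,c).
$$
We claim that $q\leq\kappa$. Let $K_d(x,v)=\prod_{k\leq d}(1-\xi_k(x)\xi_k(v))^{-1}$.
Then $K=K_d\odot e^L\succeq K_d$. Complete $\theta$ and $\xi(x)=(\xi_1(x),\dots,\xi_d(x))$ by zeros.
By \eqref{b1}, $K_d-\omega$ is the Gram matrix of the vectors $\chi_{\xi(x)}$ in $\ell^2_\omega$. Their inner products with
$\chi_\theta$ are $a(x)-\omega$, and $\norm{\chi_\theta}^2\leq\kappa$. Hence
$$
(a-\omega)\otimes(a-\omega)\preceq\kappa(K_d-\omega)\preceq\kappa(K-\omega).
$$
Multiplying by $u\otimes u$, we get the operator inequality $Gc\otimes Gc\leq\kappa G$.
Testing it on $c$ gives $q^2\leq\kappa q$, as claimed.

Since $\kappa\geq1$, we can define $t>0$ by $\abs{\Lambda}=(3\kappa-q-\omega)t^2$. As $\Lambda\to0$, \eqref{e1} becomes
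$$
K'=K^\circ+O(t),\qquad K^\circ=\begin{pmatrix}K&a\\a&3\kappa\end{pmatrix}.
$$
The kernel $K^\circ$ does not depend on $\Lambda$. It satisfies (C2), and it satisfies (C3) because $L^\circ=L\oplus\log3$.
An application of Lemma~\ref{lma.d2} completes the proof. \qed

\section{Adding continuous spectrum: proof of Theorem~\ref{thm.b5}}\label{sec.f}

\subsection{Preliminaries}

We begin by choosing a basis in which $H$ is sparse and nearly diagonal.

\begin{lemma}\label{lma.f1}
Let $H$, $\Delta$ and $\Lambda$ be as in Theorem~\ref{thm.b5}, and let $0<\delta<1$.
There exist an orthonormal basis $\{f_i\}$ and numbers $0<\delta_i\leq\delta$ such that the matrix
$H_{ij}$ of $H$ in this basis has the following properties.
\begin{enumerate}[\rm (i)]
\item $\sum_i\delta_i^{4/3}\leq C\delta^{1/3}$, where $C$ depends only on $\Delta$.
\item Each row contains at most three non-zero off-diagonal entries. For each of them,
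$0<H_{ij}\leq2\delta_i$ and $\delta_j/\delta_i\in\{\frac12,2\}$.
\item $\abs{H_{i_0i_0}-\Lambda}\leq\delta$ for some index $i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices will be the vertices of finitely many rooted trees. To a vertex $i$ of generation $n$ we attach
the number $\delta_i=2^{-n}\delta$, a subspace $\calK_i$ and a unit vector $f_i\in\calK_i$. The compression
$H^{(i)}$ of $H$ to $\calK_i$ will have the cyclic vector $f_i$, and its spectrum will lie in a closed interval of length $\delta_i$.

Partition $\Delta$ into $O(1/\delta)$ intervals of length at most $\delta$. The roots are the corresponding
non-zero spectral subspaces of $H$, each with a unit cyclic vector. For one of them $\Lambda\in\spec H^{(i)}$, which gives (iii).

Given a vertex $i$, let $r$ be the component of $H^{(i)}f_i$ orthogonal to $f_i$; then $\norm{r}\leq\delta_i$.
Consider the compression of $H^{(i)}$ to $\calK_i\ominus\bbR f_i$. Its spectrum lies in the same interval of length $\delta_i$.
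The vector $r$ is cyclic for it, because $f_i$ and the cyclic subspace of $r$ together span an invariant subspace of $H^{(i)}$.
Split the interval into two disjoint halves. The non-zero spectral subspaces $\calK_j$ of the compression, corresponding to these halves,
are the children of $i$. If $r_j$ is the projection of $r$ onto $\calK_j$, then $r_j$ is cyclic for $H^{(j)}$, and we set $f_j=r_j/\norm{r_j}$.

The vectors $f_i$ are orthonormal. By induction over the generations, if $j$ is a child of $i$, then
$$
Hh=H^{(j)}h+\norm{r_j}(h,f_j)_{\calK_j}f_i,\qquad h\in\calK_j.
$$
Hence $Hf_i$ is a linear combination of $f_i$ and of the vectors attached to the parent and the children of $i$, and
$H_{ij}=\norm{r_j}$ for a child $j$. This proves (ii). It also shows that the closed span of all $f_i$ is invariant under $H$.
As this span contains the cyclic vectors of the roots, it is the whole space.
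Finally, generation $n$ has $O(2^n/\delta)$ vertices, which gives (i).
\end{proof}

Next we describe the norm in which errors will be measured. Given a labelled set and a weight $u$,
let $\calS$ be the space of matrices $S=(u\otimes u)\odot B$ with $B\in\calB$, normed by $\norm{S}_\calS=\norm{B}_\calB$.
The embedding $\iota:\calE\to\ell^2$ has norm at most $\sqrt2\norm{u}_{\ell^2}$.
By \eqref{d4}, $\calS$ consists of the operators $\iota T\iota^*$ with $T$ bounded on $\calE$, and
$\norm{\iota T\iota^*}_\calS=\norm{T}$. It follows that, for bounded operators $Q_1$, $Q_2$ on $\ell^2$,
\begin{align}
\norm{Q_1SQ_2^*}_\calS&\leq\norm{Q_1}_{\calE\to\calE}\norm{S}_\calS\norm{Q_2}_{\calE\to\calE},
\label{f1}
\\
\norm{Q_1Q_2^*}_\calS&\leq\norm{Q_1}_{\ell^2\to\calE}\norm{Q_2}_{\ell^2\to\calE},
\label{f2}
\\
\norm{S}_{\ell^2\to\calE}&\leq\norm{\iota}\,\norm{S}_\calS.
\label{f3}
\end{align}
Also, $\norm{f\otimes h}_\calS=\norm{f}_\calE\norm{h}_\calE$.

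\subsection{The operator $N'$}

Apply Lemma~\ref{lma.f1}, identify the index $i_0$ with the point $z$, and let $Y$ be the set of the remaining indices,
labelled by $\lambda_i=H_{ii}\in\Delta$. On the new component of $X'=X\cup Y$, put
$$
w_i=\delta_i^{2/3},\qquad u'(i)=u(y)w_i,\qquad J'(i)=J(y),\qquad \xi_k'(i)=\xi_k(y).
$$
Functions and kernels defined on a part of $X'$ are extended by zero.

From now on $\delta\to0$, and \emph{all constants are independent of $\delta$}, although $Y$ and the spaces
$\calA'$, $\calB'$, $\calE'$, $\calS'$ depend on it. We write $S_1\approx S_2$ if $\norm{S_1-S_2}_{\calS'}\to0$.
By Lemma~\ref{lma.f1}(i),
$$
\norm{w}_{\ell^2}\to0,\qquad \sum_{i\in Y}\delta_i^2\to0.
$$
In particular, the embeddings $\calE'\subset\ell^2$ are uniformly bounded.
Let $C^{1,1}(\Delta)$ be the space of functions with a Lipschitz derivative. By extension to $\bbR$,
\begin{equation}
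\norm{\{F(\lambda_i)\}_{i\in Y}}_{\calA'}\leq C\norm{F}_{C^{1,1}(\Delta)}.
\label{f4}
\end{equation}
For example, $\norm{w}_{\calE'}=\norm{\one_Y}_{\calA'}/u(y)=O(1)$.

Let $D$ and $E$ be the diagonal and the off-diagonal parts of $\{H_{ij}\}_{i,j\in Y}$, and let $r=\{H_{iz}\}_{i\in Y}$. Define
$$
N'=(N\oplus D)+E+P,\qquad P=(H_{zz}-\Lambda)e_z\otimes e_z+r\otimes e_z+e_z\otimes r.
$$
This operator has the form required by the theorem. It is non-negative and commutes with $J'$.

The vector $r$ has at most three non-zero entries, and $r_i/w_i\leq2\delta^{1/3}$. Hence $P\approx0$.
By Lemma~\ref{lma.f1}(ii),
\begin{equation}
\sum_{l\in Y}E_{il}\frac{w_l}{w_i}\leq12\delta_i.
\label{f5}
\end{equation}
Together with \eqref{d1}, this shows that $\norm{E}_{\calE'\to\calE'}\to0$.
By \eqref{f4} and Lemma~\ref{lma.d1}, $N\oplus D$ and its inverse are uniformly bounded on $\calE'$.
Using \eqref{f3} for $P$, we see that $N'$ maps $\calE'$ bijectively onto itself when $\delta$ is small. Moreover, by \eqref{f1},
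\begin{equation}
(U\oplus I)^*N'(U\oplus I)\approx G_0:=(G\oplus D)+E.
\label{f6}
\end{equation}

\subsection{Two rotations}

By \eqref{b5}, the function $\beta(s)=\log(1-s/\tau)$ satisfies $-R<\beta<0$ on $\Delta$. So
$\gamma=(-\beta-\beta^2/R)^{1/2}$ is smooth and strictly positive on $\Delta$. For $s,t\in\Delta$, set
\begin{align}
\varphi(s,t)&=\beta(s)+\beta(t)+\beta(s)\beta(t)/R+\gamma(s)\gamma(t)\Gamma_0(s,t),
\label{f7}
\\
\Theta(s,t)&=\tau e^{\varphi(s,t)}-\tau+\tfrac12(s+t).
\label{f8}
\end{align}
The choice of $\gamma$ ensures that $\varphi(s,s)=\beta(s)$, and therefore $\Theta(s,s)=0$.
The function $\Theta$ is symmetric and, like $\Gamma_0$, has Lipschitz second derivatives. Consequently
$$
\Psi(s,t)=\frac{\Theta(s,t)}{s-t}=\int_0^1(\partial_1\Theta)(t+\alpha(s-t),t)\,d\alpha
$$
is continuous and antisymmetric on $\Delta\times\Delta$, and the functions $\Psi(\cdot,t)$ are uniformly bounded in $C^{1,1}(\Delta)$.

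Define
$$
Z_1=\{w_iw_j\Psi(\lambda_i,\lambda_j)\}_{i,j\in Y},\qquad Z_2=e_y\otimes w-w\otimes e_y,
$$
$$
U'=(U\oplus I)\exp(Z_1)\exp(Z_2).
$$
By \eqref{f4}, the $j$th column of $Z_1$ has norm $O(w_j)$ in $\calE'$. Thus
\begin{equation}
\norm{Z_1}_{\ell^2\to\calE'}\leq C\norm{w}_{\ell^2}\to0.
\label{f9}
\end{equation}
Both $Z_1$ and $Z_2$ are antisymmetric and commute with $J'$. They are uniformly bounded on $\calE'$, and their norms on $\ell^2$ tend to zero.
So (C1) holds for small $\delta$, and $\norm{U'-U\oplus I}\to0$.

\begin{lemma}\label{lma.f2}
We have $G'\approx G^\circ$, where $G^\circ$ is the symmetric matrix which equals $G$ on $X\times X$ and,
for $x\in X$ and $i,j\in Y$, is given by
\begin{align*}
G^\circ(x,i)&=w_i\bigl(G(x,y)-\lambda_ie_y(x)\bigr),
\\
G^\circ(i,j)&=H_{ij}+w_iw_j\bigl(\Theta(\lambda_i,\lambda_j)+G(y,y)-\tfrac12(\lambda_i+\lambda_j)\bigr).
\end{align*}
\end{lemma}

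\begin{proof}
The operators which we multiply below, and their adjoints, are uniformly bounded on $\ell^2$ and on $\calE'$.
By \eqref{f1}, multiplication by them preserves the relation $\approx$.

Consider the first rotation. By \eqref{f2} and \eqref{f9}, $Z_1TZ_1\approx0$ whenever $T$ is uniformly bounded on $\ell^2$.
Hence $\exp(\pm Z_1)\approx I\pm Z_1$, and
$$
\exp(-Z_1)G_0\exp(Z_1)\approx G_0+G_0Z_1-Z_1G_0=G_0+S_1+EZ_1+(EZ_1)^*,
$$
where
$$
S_1=DZ_1-Z_1D=\{w_iw_j\Theta(\lambda_i,\lambda_j)\}_{i,j\in Y}.
$$
By \eqref{f4}, \eqref{f7} and Lemma~\ref{lma.d1}, the kernel $\{\varphi(\lambda_i,\lambda_j)\}$ is bounded in $\calB'$.
By \eqref{f8}, so is $\{\Theta(\lambda_i,\lambda_j)\}$, that is, $\norm{S_1}_{\calS'}=O(1)$. Next,
$$
\frac{(EZ_1)_{ij}}{w_iw_j}=\sum_{l\in Y}E_{il}\frac{w_l}{w_i}\Psi(\lambda_l,\lambda_j).
$$
As a function of $j$, this has norm $O(\delta_i)$ in $\calA'$, by \eqref{f4} and \eqref{f5}.
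The last inequality in \eqref{d2} now gives $EZ_1\approx0$. In view of \eqref{f6}, we obtain
$$
G'\approx\exp(-Z_2)G_1\exp(Z_2),\qquad G_1=(G\oplus D)+E+S_1.
$$

The second rotation takes place in the plane spanned by $e_y$ and $w$. With $\alpha=\norm{w}_{\ell^2}$, we have
$$
\exp(Z_2)=I+\frac{\sin\alpha}{\alpha}Z_2-\frac{1-\cos\alpha}{\alpha^2}(\alpha^2e_y\otimes e_y+w\otimes w).
$$
Since $e_y$ and $w$ are bounded in $\calE'$ and $\alpha\to0$, it follows that
$$
\exp(Z_2)\approx I+Q,\qquad Q=e_y\otimes w-w\otimes(e_y+\tfrac12w).
$$
Now $G_1e_y=Ge_y$ is orthogonal to $w$, and $(G_1w,w)\to0$. Furthermore, $G_1w-Dw=Ew+S_1w$ tends to zero in $\calE'$;
for $S_1w$ this follows from \eqref{f3}. Therefore
$$
G_1Q\approx Ge_y\otimes w-Dw\otimes(e_y+\tfrac12w),\qquad Q^*G_1Q\approx G(y,y)\,w\otimes w.
$$
Substituting this into $G'\approx G_1+G_1Q+(G_1Q)^*+Q^*G_1Q$, we arrive at $G^\circ$.
\end{proof}

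\subsection{Positivity of the logarithm}

Let $K^\circ(x,v)=\omega+G^\circ(x,v)/(u'(x)u'(v))$, and let $L^\circ$ be the corresponding kernel \eqref{b3}.

\begin{lemma}\label{lma.f3}
For all small $\delta$, the kernel $K^\circ$ satisfies {\rm (C2)} and {\rm (C3)}. Moreover, $\norm{1/K^\circ}_{\calB'}\leq C$
and $L^\circ\succeq c\,\Gamma'$, with $C,c>0$ independent of $\delta$.
\end{lemma}

\begin{proof}
For a function or a kernel on $X$, let a hat denote its pull-back under the map $X'\to X$ which is the identity on $X$ and sends $Y$ to $y$.
Thus $\wh f=f+f(y)\one_Y$, and $\calH(\wh\Gamma)=\{\wh f:f\in\calA\}$, with the norm $\norm{f}_\calA$.
Since $\norm{\one_Y}_{\calA'}=O(1)$, we obtain
\begin{equation}
\wh\Gamma\preceq C\Gamma',\qquad \Gamma'\preceq C(\wh\Gamma+\Gamma_Y).
\label{f10}
\end{equation}

Recall that $\tau=u(y)^2K(y,y)=G(y,y)+\omega u(y)^2$. From Lemma~\ref{lma.f2} and \eqref{f8},
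we find that $K^\circ(x,i)=K(x,y)$ for $x\in X\setminus\{y\}$, and
$$
K^\circ(y,i)=K(y,y)e^{\beta(\lambda_i)},\qquad
K^\circ(i,j)=K(y,y)\Bigl(e^{\varphi(\lambda_i,\lambda_j)}+\frac{H_{ij}}{\tau w_iw_j}\Bigr).
$$
In other words,
\begin{equation}
K^\circ=\wh K\odot e^{\Phi}\odot e^{V},\qquad L^\circ=\wh L+\Phi+V,
\label{f11}
\end{equation}
where the only non-zero entries of $\Phi$ and $V$ are, for $i,j\in Y$,
\begin{gather*}
\Phi(y,i)=\Phi(i,y)=\beta(\lambda_i),\qquad \Phi(i,j)=\varphi(\lambda_i,\lambda_j),
\\
V(i,j)=\log\Bigl(1+\frac{H_{ij}e^{-\varphi(\lambda_i,\lambda_j)}}{\tau w_iw_j}\Bigr)\geq0.
\end{gather*}

We first check (C2). The kernel $1/\wh K$ is bounded in $\calB'$ by \eqref{f10}.
The kernel $\Phi$ is bounded in $\calB'$, and hence so is $e^{-\Phi}-1$.
The symmetric matrix $e^{-V}-1$ has at most four non-zero entries in each row, all of modulus less than one.
Its norm on $\ell^2$, and so in $\calB'$, is at most $4$. By Lemma~\ref{lma.d1}, $\norm{1/K^\circ}_{\calB'}=O(1)$.

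We turn to (C3). As $H_{ii}\geq\min\Delta>0$ and $w_i=\delta_i^{2/3}$, Lemma~\ref{lma.f1}(ii) yields
$$
V(i,i)=\tfrac43\log(1/\delta_i)+O(1),\qquad \sum_{j\not=i}V(i,j)\leq3\cdot\tfrac13\log(1/\delta_i)+O(1).
$$
So $V$ is diagonally dominant, and for small $\delta$
\begin{equation}
\tfrac14\diag\{\log(1/\delta_i)\}\preceq V\preceq3\diag\{\log(1/\delta_i)\}.
\label{f12}
\end{equation}
Put $L_1=L-R\,e_y\otimes e_y$; by \eqref{b5}, $L_1\succeq\eps\Gamma$. Let $h$ be the function on $X'$ with
$h(y)=1$, $h(i)=1+\beta(\lambda_i)/R$ for $i\in Y$, and $h=0$ elsewhere. Using \eqref{f7}, we can complete the square in \eqref{f11}:
\begin{equation}
L^\circ=\wh L_1+R\,h\otimes h+\{\gamma(\lambda_i)\gamma(\lambda_j)\Gamma_0(\lambda_i,\lambda_j)\}_{i,j\in Y}+V.
\label{f13}
\end{equation}
All four terms are positive semi-definite. Since $1/\gamma$ is smooth, \eqref{d3} gives
$(\gamma^{-1}\otimes\gamma^{-1})\odot\Gamma_0\preceq C\Gamma_0$ on $\Delta$, that is,
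$\Gamma_0\preceq C(\gamma\otimes\gamma)\odot\Gamma_0$. Together with \eqref{f12}, this shows that
$L^\circ\succeq\eps\wh\Gamma+c\,\Gamma_Y$. The required lower bound follows from \eqref{f10}.

It remains to prove that $\calA'$ is dense in $\calH(L^\circ)$. This space is the sum of the four spaces which correspond to the terms
of \eqref{f13}, so it suffices to find a dense subset of each of them inside $\calA'$.
We have $L_1\preceq L\preceq(1+R/\eps)L_1$, and so $\{\wh f:f\in\calA\}$ is dense in $\calH(\wh L_1)$.
The second and the third spaces are contained in $\calA'$. In $\calH(V)$, the finitely supported functions are dense by \eqref{f12}.
\end{proof}

\subsection{Putting the results together}

By Lemma~\ref{lma.f2}, $\norm{K'-K^\circ}_{\calB'}\to0$. By Lemmas~\ref{lma.f3} and \ref{lma.d2}, the kernel $K'$ satisfies (C2) and (C3)
for all small $\delta$. Condition (C1) has already been checked. Since $K^\circ=K$ on $X\times X$ and $\norm{U'-U\oplus I}\to0$,
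we obtain an $\eta$-extension when $\delta$ is small enough. This proves Theorem~\ref{thm.b5}. \qed

\section{Proving Theorems~\ref{thm.a1} and \ref{thm.a2}}\label{sec.g}

\begin{proof}[Proof of Theorems~\ref{thm.a1} and \ref{thm.a2}]
The conditions are necessary by Lemmas~\ref{lma.c1} and \ref{lma.c2}, the latter applied to $\pm M(g)$.
Conversely, let $A$ satisfy (i) and (ii), and also (iii) if $\omega=0$. We may assume that $A\not=0$.

1) We first decompose the non-zero part of $A$ into finitely or countably many \emph{blocks},
$$
A|_{(\Ker A)^\perp}=\bigoplus_{m\geq1}\sigma_mH_m,\qquad \sigma_m=\pm1,\qquad \Lambda_m=\norm{H_m}.
$$
Each $H_m$ is positive and invertible, and either acts in dimension one or has simple continuous spectrum.
The pure point part is split by choosing a basis of eigenvectors. If the positive continuous part of $A$ is non-zero and has norm $b$,
choose an increasing sequence $\{s_k\}_{k\in\bbZ}$ with limits $0$ and $b$, and split the spectral subspace of this part
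for each interval $(s_k,s_{k+1}]$ into cyclic subspaces. Treat the negative continuous part in the same way.
Since $b$ belongs to the spectrum of the continuous part but is not an eigenvalue of it, we have:
\begin{itemize}
\item[($*$)] for each continuous block $m$, there are infinitely many blocks $l$ with $\sigma_l=\sigma_m$ and $\Lambda_l>\Lambda_m$.
\end{itemize}
Further, $\sup_m\Lambda_m=\norm{A}$. If $\Ker A=\{0\}$, then $\inf_m\Lambda_m=0$, for otherwise $A$ would be invertible.

2) We shall construct a sequence of configurations, the $j$th of which is a $2^{-j}$-extension of the previous one.
In each of them, finitely many blocks are \emph{present}. A present block $m$ occupies one of two kinds of subsets of $X$, on which $J=\sigma_m$:
\begin{itemize}
\item a one-point component $\{z_m\}$, with $Ne_{z_m}=\Lambda_me_{z_m}$;
\item a union of two components $\{z_m\}\cup Y_m$, whose $\ell^2$ space reduces $N$ to a copy of $H_m$.
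\end{itemize}
In the second case, which occurs only for continuous blocks, we call the block \emph{expanded}.
These subsets partition $X$. A block $m$ will be expanded only when a block $l$ with $\Lambda_l>\Lambda_m$ is present.
The initial configuration is
$$
X=\{z_1\},\quad J=\sigma_1,\quad N=\Lambda_1,\quad U=1,\quad u(z_1)^2=\Lambda_1/2,\quad d=0.
$$
It has $L=\log(\omega+2)>0$.

3) Let us show that any absent block $m$ can be made present by Theorem~\ref{thm.b4}(i), with $\Lambda=\sigma_m\Lambda_m$,
possibly after doing the same for one other block. We have to find $c\in\calE$ satisfying \eqref{b4}.

If $\omega=1$, take $c=0$. Let $\omega=0$, and note that $\inf K>0$ by (C2).
If $J(x)=-\sigma_m$ for some $x$, take $c=e_x$; then $(G-\Lambda J)c/u\geq u(x)\inf K$.

There remains the case $J\equiv\sigma_m$, in which $U$ is orthogonal and $G-\Lambda J=G-\Lambda_mI$.
Let $l$ be a present block with the largest $\Lambda_l$. It is not expanded, and so $\phi=U^{-1}e_{z_l}\in\calE$ is an eigenvector of $G$
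with the eigenvalue $\Lambda_l=\norm{G}$. The entries of $G$ are strictly positive. As in Lemma~\ref{lma.c2}, it follows that $\phi$
has constant sign, and we may assume that $\phi\geq0$. Then
$$
\Lambda_l\,\phi/u=G\phi/u\geq(u,\phi)\inf K>0.
$$
If $\Lambda_m\not=\Lambda_l$, we can take $c=\phi/(\Lambda_l-\Lambda_m)$.

Suppose that $\Lambda_m=\Lambda_l$. Then there is a block $n$, necessarily absent, with $\sigma_n=-\sigma_m$ or with $\Lambda_n>\Lambda_l$.
Indeed, otherwise $A$ would be semi-definite with $\norm{A}=\Lambda_l$, and by ($*$) the blocks $l$ and $m$ would both be one-dimensional,
contrary to (iii). By the cases already treated, we can add first the block $n$ and then the block $m$.

4) Next, any present continuous block $m$ can be expanded. By ($*$), there is an absent block $l$ with $\sigma_l=\sigma_m$ and
$\Lambda_l>\Lambda_m$. Choose $R$ so that $\Lambda_m<(1-e^{-R})\Lambda_l$.
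Add the block $l$ as in step 3), using this $R$ and a sufficiently small $\eta$ in Theorem~\ref{thm.b4}(i).
Then \eqref{b5} holds with $y=z_l$ and with $\Delta$ equal to the convex hull of $\spec H_m$.
Now apply Theorem~\ref{thm.b5} with $H=H_m$ and $z=z_m$.

5) Let $\theta^{(1)},\theta^{(2)},\dots$ be a sequence of finitely supported elements of $\Omega$ with rational coordinates,
in which each such element occurs infinitely often. Enumerate the points of each component at the moment it is created.
For $k=1,2,\dots$, the $k$th round of the construction consists of the following operations.
\begin{enumerate}[(a)]
\item If there is a block with the number $k$, make it present and, if it is continuous, expand it (unless this has been done already).
\item Append zero functions to the list $\xi_1,\dots,\xi_d$ until $d\geq k$ and $\theta^{(k)}$ is supported in $\{1,\dots,d\}$.
\item If $\Ker A=\{0\}$, choose an absent block $m$ with $\Lambda_m$ sufficiently small, and add it at a point $y_k=z_m$ by
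Theorem~\ref{thm.b4}(ii), with $\theta=\theta^{(k)}$.
\item By repeated use of Theorem~\ref{thm.b3}, arrange that $L(x,x)<1/k$ whenever $x$ is among the first $k$ points of some component.
\end{enumerate}

6) We pass to the limit. Mark the objects of the $j$th configuration by the subscript $j$, and let $X=\bigcup_jX_j$.
Values of $u$, $J$ and $\xi_n$ are never changed once they are assigned, so these functions are defined on $X$.
The operators $U_j\oplus I$ converge in norm to an operator $U$ with $UJU^*=J$.
Every block eventually takes its final form, and $\norm{N_j}\leq\norm{A}$. Hence $N_j\oplus0$ converges strongly to an operator $N\geq0$
with trivial kernel, which commutes with $J$, and $JN$ is unitarily equivalent to $A|_{(\Ker A)^\perp}$.
It follows that $K_j(x,v)$ converges to the left side of \eqref{b2}, which we denote by $K(x,v)$.

Fix $x,v\in X$. If $k$ is large and the $k$th round ends with the $j$th configuration, then
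$$
K_j(x,v)=e^{L_j(x,v)}\prod_{n\leq d_j}\bigl(1-\xi_n(x)\xi_n(v)\bigr)^{-1},
$$
and $\abs{L_j(x,v)}\leq(L_j(x,x)L_j(v,v))^{1/2}<1/k$. Taking $v=x$, we see that $\xi(x)=(\xi_1(x),\xi_2(x),\dots)$ belongs to $\Omega$.
Letting $k\to\infty$ for general $x$ and $v$, we obtain \eqref{b2}.
Lemma~\ref{lma.b1} now provides a matrix $M=\{g(nm)\}_{n,m>\omega}$ whose non-zero part is unitarily equivalent to that of $A$.

7) It remains to match the kernels. Suppose first that $\Ker A$ is infinite-dimensional.
Before applying Lemma~\ref{lma.b1}, replace $\xi(x)$ by $(0,\xi_1(x),\xi_2(x),\dots)$, which does not affect \eqref{b2}.
Then all $\chi_{\xi(x)}$ vanish on the even integers, and so $\Ker M$ is infinite-dimensional.

Suppose now that $\Ker A=\{0\}$, and let $f\in\Ker M$, so that $f\perp\chi_{\xi(x)}$ for all $x\in X$.
Fix a finitely supported rational $\theta\in\Omega$, and let $k\to\infty$ through the values for which $\theta^{(k)}=\theta$.
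The first $k$ coordinates of $\xi(y_k)$ and $\theta$ agree, and so $\chi_{\xi(y_k)}\to\chi_\theta$ pointwise. Moreover,
$$
\norm{\chi_{\xi(y_k)}}_{\ell^2_\omega}^2\leq K(y_k,y_k)\leq4\prod_n(1-\theta_n^2)^{-1}+\sum_{j\geq1}2^{-j}.
$$
Thus $\chi_{\xi(y_k)}\to\chi_\theta$ weakly, and $f\perp\chi_\theta$.
For every $d$, the power series
$$
\sum_{n>\omega}f(n)\chi_{(t_1,\dots,t_d,0,\dots)}(n)
$$
in $t_1,\dots,t_d$ converges absolutely on $(-1,1)^d$, and we have shown that it vanishes at all rational points.
Hence all its coefficients are zero. As $d$ is arbitrary, $f=0$.

In both cases, $M$ is unitarily equivalent to $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.a3}]
Necessity follows from Lemma~\ref{lma.c1}. Let $A\geq0$ satisfy (i) and (ii). If it satisfies (iii), then Theorem~\ref{thm.a1} applies to $A$ itself.
Otherwise, change the sign of $A$ on one eigenvector with the eigenvalue $\norm{A}$.
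The resulting operator has modulus $A$ and is not semi-definite, so Theorem~\ref{thm.a1} applies to it.
\end{proof}

\end{document}
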